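\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\pgreedy}{\textsc{Perturbed-Greedy}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Online Vertex-Weighted Bipartite Matching\\ without Critical Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aggarwal, Goel, Karande and Mehta proved that \pgreedy\ is $(1-1/e)$-competitive for online bipartite matching with weights on the offline vertices, and that this ratio is optimal. The shortest known analyses delete a vertex, read a critical threshold off the smaller instance, and prove two lemmas about that threshold.

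We give a proof with one combinatorial lemma, no deleted vertex and no threshold. When offline vertices are viewed as goods with random prices, the expected price of the goods that the optimum sells and the algorithm does not is at most the expected utility of the buyers. The algorithm therefore gains at least the expected price of the optimal matching, which is $(1-1/e)\OPT$. We prove optimality by a one-paragraph count.
\end{abstract}

\section{Introduction}

Karp, Vazirani and Vazirani~\cite{KVV90} showed that $1-1/e$ is the best competitive ratio for online bipartite matching, and that their algorithm \ranking\ attains it. Aggarwal, Goel, Karande and Mehta~\cite{AGKM11} extended this to the setting where some vertices are worth more than others, as when advertisers pay different amounts for an impression.

\medskip
\noindent\textbf{Online vertex-weighted bipartite matching:}
One side $U$ of a bipartite graph is given in advance, with a weight $b_u\ge 0$ for each $u\in U$. The other side $V$ is revealed vertex by vertex, together with the edges. Each new vertex is either assigned to a free neighbor or discarded, and the decision is final. The algorithm earns $b_u$ for every $u\in U$ that it matches.

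\subsection{Overview of the Result}

The algorithm of \cite{AGKM11} discounts the weights at random and then acts greedily.

\medskip
\begin{algorithm}[H]
\caption{\pgreedy}
Draw independent uniform numbers $x_u\in[0,1]$ for $u\in U$, and let $\psi(x)=1-e^{x-1}$.\\
Order $U$ by decreasing $b_u\psi(x_u)$, resolving ties by a fixed numbering of $U$.\\
\ForEach{arriving $v\in V$}{Give $v$ its first free neighbor in this order, if it has one.}
\end{algorithm}

\begin{theorem}[\cite{AGKM11}]\label{thm:main}
On every instance, the expected gain of \pgreedy\ is at least $(1-1/e)\OPT$. No online algorithm, randomized or not, guarantees a larger fraction of $\OPT$.
\end{theorem}

We prove both statements from scratch, for arbitrary graphs and weights.

\medskip
\noindent\textbf{The simplest earlier proofs:}
The original analysis discretizes the $x_u$ and charges ``marginal loss'' events to matches. Devanur, Jain and Kleinberg~\cite{DJK13} replaced it by a short primal-dual argument. Eden, Feldman, Fiat and Segal~\cite{EFFS21} removed the linear program by speaking of prices and utilities. Hartline~\cite{Har22} recast their proof as a smoothness argument for auctions, noting that it covers weights. These are the simplest proofs we know. For an edge $uv$, each of them
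\begin{enumerate}\itemsep0pt
\item runs the algorithm on a second instance, with $u$ deleted, and extracts a critical threshold;
\item proves that $u$ is matched whenever it beats the threshold (\emph{dominance});
\item proves that restoring $u$ does not hurt $v$ (\emph{monotonicity});
\item integrates the revenue of $u$ up to the threshold, which then cancels against the utility of $v$.
\end{enumerate}

\noindent\textbf{What is simpler here:}
We bound the revenue that $u$ \emph{misses}, instead of the revenue it collects. In expectation this is the length of the set of prices at which $u$ stays unmatched. To bound a length we need only an interval that contains the set, and the utility of $v$ in the actual run supplies one. We never need to know where the set begins, or that it is itself an interval.

Step 1 thus disappears. Steps 2 and 3 become a single lemma, and step 4 becomes the fact that an interval of length $r$ has measure $r$. In the weighted case a threshold can fall outside the range of $u$'s prices and must be truncated. That case distinction disappears too.

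\medskip
\noindent\textbf{What is borrowed:}
This is a shortening of the existing line of proof, and it uses that line's ideas. The split of a weight into price and utility is from \cite{DJK13,EFFS21}. The cancellation of a payoff against its reciprocal density is due to Syrgkanis and Tardos~\cite{ST13}, and was identified in this setting in \cite{Har22}. The statement of Lemma~\ref{lem:compare} is essentially the main lemma of \cite[Section 3]{AGKM11}, whose unweighted form is in \cite{BM08,GM08}. There it is proved by tracing an alternating path. We prove it by a first-exception argument, a variant of the usual monotonicity induction. Our contribution is to show that this lemma, read as a bound on a length, gives the guarantee in two displayed lines.

\subsection{Implications of the Result}

\noindent\textbf{Where $\psi$ comes from:}
The proof works unchanged for any independent prices $p_u\in(0,b_u]$ whose densities at $q$ are at most $1/q$. It then bounds the expected gain from below by the expected price of the optimal matching. Such a price satisfies $\Pr[p_u>t]\le\min\{1,\ln(b_u/t)\}$ for $0<t\le b_u$, and $p_u=b_ue^{x_u-1}$ attains equality for every such $t$. So \pgreedy\ charges the highest prices that the argument allows, and its ratio $1-1/e$ is the mean price per unit of weight.

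\subsection{Other Related Work}

Vazirani~\cite{Vaz22} gives a detailed threshold-based proof for \ranking, and Huang, Tang and Wajc~\cite{HTW24} survey the area.

For optimality, \cite{AGKM11} cite \cite{KVV90}, where a random triangular graph is analyzed through a differential equation. Later proofs pass to fractional matchings and track their loads; see \cite{MSVV07} and the review by Feige~\cite{Fei19}, who also finds the exact value of this instance. Montanari, Merlis, Mauras and Perchet~\cite{MMMP26} analyze \ranking\ on it through a Markov chain. We use the same graph and the same symmetry, but only count the matches inside and outside one set. We claim no priority for this shortcut.

\medskip
\noindent\textbf{Roadmap:}
Section~\ref{sec:prelim} fixes notation and recalls the analysis of \greedy\ as a template. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

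\subsection{Problem Statement}

The finite graph, the weights and the arrival order are fixed before the algorithm draws its random numbers. We write $\ALG$ for the total weight of the offline vertices that the algorithm matches, and $\OPT$ for the largest such weight over all matchings.

\begin{definition}[$U^*$, $u^*$]
Fix a matching of weight $\OPT$. Let $U^*$ be the set of its offline vertices of positive weight, and let $u^*$ be the partner of $u\in U^*$ in it.
\end{definition}

\begin{definition}[Prices and utilities]
The \emph{price} of $u$ is $p_u=b_ue^{x_u-1}$, so that $b_u\psi(x_u)=b_u-p_u$. For a price vector $p$, let $A(p)\subseteq U$ be the set of vertices that the algorithm matches. The \emph{utility} $r_v(p)$ of $v\in V$ is $b_w-p_w$ if $v$ is matched to $w$, and $0$ if $v$ is unmatched.
\end{definition}

Prices and utilities are nonnegative. If $b_u>0$, then $x_u=1+\ln(p_u/b_u)$, so
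\begin{equation}\label{eq:density}
p_u \text{ has density } 1/q \text{ on } [b_u/e,\,b_u],
\qquad\text{and hence}\qquad \E[p_u]=(1-1/e)\,b_u .
\end{equation}

\subsection{Warm-up: Analysis of \greedy}

\greedy\ is the same algorithm with all prices zero. If it leaves $u\in U^*$ unmatched, then $u^*$ passed over $u$, so $b_u\le r_{u^*}$. The lost \emph{weight} is therefore at most the total utility. That total equals $\ALG$, so $\OPT\le 2\,\ALG$. We will show that under random prices the lost \emph{price} is at most the total utility, in expectation.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{The guarantee}

\begin{lemma}\label{lem:compare}
Let $uv$ be an edge, and let the price vectors $p$ and $p'$ agree except possibly at $u$. If $u\notin A(p')$, then $r_v(p)\ge b_u-p'_u$.
\end{lemma}

\begin{proof}
We claim that each online vertex with a partner under $p'$ finds that partner free when it arrives under $p$. Otherwise take the earliest exception. Its partner $w$ under $p'$ was taken under $p$ by an earlier arrival $z$. Under $p'$, the vertex $w$ was still free when $z$ arrived, so $z$ chose some $w'$ that precedes $w$. Neither $w$ nor $w'$ is $u$, so $w'$ also precedes $w$ under $p$. As $z$ is not an exception, it found $w'$ free under $p$ and would not have taken $w$. This proves the claim.

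Under $p'$, the vertex $v$ passed over $u$ for some $w\ne u$ with $b_w-p_w\ge b_u-p'_u$. By the claim, $v$ can also choose $w$ under $p$, so $r_v(p)\ge b_w-p_w$.
\end{proof}

Fix $u\in U^*$, and write $(q,p_{-u})$ for $p$ with the price of $u$ changed to $q$. By Lemma~\ref{lem:compare}, every $q$ with $u\notin A(q,p_{-u})$ lies in the interval $[\,b_u-r_{u^*}(p),\,b_u\,]$, which has length $r_{u^*}(p)$. The prices are independent, so \eqref{eq:density} gives
\begin{equation}\label{eq:loss}
\E\bigl[p_u\,\ind{u\notin A(p)}\bigr]
\;=\;\E\int_{b_u/e}^{b_u} q\,\ind{u\notin A(q,p_{-u})}\,\frac{dq}{q}
\;\le\;\E\bigl[r_{u^*}(p)\bigr].
\end{equation}
Each matched weight is a price plus a utility, and the vertices $u^*$ are distinct. Hence, by \eqref{eq:loss} and \eqref{eq:density},
\[
\E[\ALG]
=\E\Bigl[\sum_{u\in A(p)}p_u+\sum_{v\in V}r_v(p)\Bigr]
\ge\sum_{u\in U^*}\E\bigl[p_u\,\ind{u\in A(p)}+r_{u^*}(p)\bigr]
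\ge\sum_{u\in U^*}\E[p_u]
=\Bigl(1-\frac1e\Bigr)\OPT .
\]

\subsection*{Optimality}

Let $m\ge1$, and let $U$ consist of $n=\lceil e(m+1)\rceil$ vertices of weight $1$. Put $N_n=U$, and obtain $N_{j-1}$ from $N_j$ by removing a uniformly random element. The online vertices arrive in the order $v_n,\dots,v_1$, and $v_j$ has neighborhood $N_j$. Pairing $v_j$ with the element of $N_j\setminus N_{j-1}$ shows that $\OPT=n$.

Consider any online algorithm. It matches at most $m$ arrivals into $N_m$, and only the $v_j$ with $j>m$ can be matched elsewhere. Given the algorithm's coins and everything it has seen when it treats such a $v_j$, the set $N_m$ is a uniform $m$-subset of $N_j$. So $v_j$ is matched outside $N_m$ with probability at most $1-m/j$, and
\[
\E[\ALG]\;\le\; m+\sum_{j=m+1}^{n}\Bigl(1-\frac mj\Bigr)
\;\le\; n-m\ln\frac{n+1}{m+1}\;\le\; n-m .
\]
On some fixed instance, therefore, the algorithm's ratio is at most $1-m/n$. This tends to $1-1/e$ as $m\to\infty$, which completes the proof of Theorem~\ref{thm:main}. \qed

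\end{document}
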